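\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}{Remark}
\def\ZZ{\mathbb{Z}}
\def\DD{\mathbb{D}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\lo{\operatorname{lo}}
\def\up{\operatorname{up}}

\title{Stochastic ordering, attractiveness and couplings in particle systems with arbitrary local transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic comparison of finite-range interacting particle systems whose sites take values in a countable partially ordered set and whose transitions modify several sites in an arbitrary way. We prove that comparability is equivalent to a family of inequalities on the rates, and to the existence of an order-preserving Markovian coupling. Gouet, L\'opez and Sanz obtained such a theorem for integer-valued systems in which a transition raises at most one site and lowers at most one.

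We then ask when the inequalities and the coupling can be made local. For attractiveness this is always possible: it suffices to test configurations that differ at one site, and every attractive system has a finite-range order-preserving coupling. For two different systems it is possible if the lower one lowers at most one site at a time and the upper one raises at most one.

Examples show that locality fails once pairs of particles can be created. There are two comparable translation-invariant systems on $\{0,1\}^{\ZZ}$ with no finite-range order-preserving coupling, and on $\ZZ^2$ comparability is undecidable.
\end{abstract}

\section{Introduction}

Many results on interacting particle systems (IPS), such as the existence of extremal invariant measures, rest on comparing two processes in the coordinatewise stochastic order; see \cite{Lig}. An IPS is specified by its rates, so one would like to read the comparison from them. For chains on a countable ordered set this was done by Massey \cite{Mas}. For infinite systems, the known criteria depend on the shape of the transitions. Spin systems are covered by Theorem III.1.5 of \cite{Lig}, more general one-site dynamics by \cite{FF97,LS}, and a class of two-site dynamics by \cite{DLS}. Gobron and Saada characterised attractiveness for multiple conservative jumps \cite{GS} and for general exclusion processes \cite{GS23}, and Borrello \cite{Bor} added births and deaths to the former model. The closest work to ours is that of Gouet, L\'opez and Sanz \cite{GLS}. Their Theorem 2.1 gives necessary and sufficient conditions, one family for each site, for integer-valued systems in which a transition either modifies one site, or raises one site and lowers another. This excludes the creation or annihilation of a pair, and the splitting of a flock among several destinations.

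A companion question is whether comparable processes have an order-preserving Markovian coupling (OMC). They do in discrete time \cite{KKO,MS}, for countable chains \cite{LMS,Les}, for jump processes \cite{Zha}, and for two copies of a monotone Feller process on the line \cite{BF}. For IPS the question was considered in \cite{FF97}. Positive answers for particular classes are given in \cite{LS,GS,GS23,GLS}, in each case by exhibiting the rates of a coupled particle system.

The aim of this paper is to treat both problems with no restriction on the shape of the transitions or on the order of the local state space. Theorem \ref{main} shows that, for all finite-range IPS with bounded rates, comparability is equivalent to inequalities \eqref{c1} and \eqref{c2} on the rates and to the existence of an OMC. The coupling is obtained from Theorem \ref{selection}, which is not specific to particle systems and applies to Feller processes in general.

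Three further results describe what survives of the local character of \cite{GLS}. First, attractiveness is always a local property, and it always yields an OMC that is itself a finite-range IPS (Theorem \ref{attr}). Second, the conclusions of \cite{GLS} hold for any partial order, under only half of the restriction imposed there on each process (Theorem \ref{onesite}). Third, they fail if the upper process may raise two sites (Theorem \ref{neg}). A finite-range OMC need not exist, so Theorem \ref{main} cannot be proved by exhibiting finite-range coupled rates. Moreover, no algorithm decides comparability on $\ZZ^2$. A different undecidability result, on the equality of stochastic cellular automata, can be found in \cite{AST}.

Several of our tools are borrowed. The test functions in Section \ref{sec:main} go back to \cite{Mas}. The use of network flows comes from \cite{LS,DLS,GLS}, and Proposition \ref{twostage} adapts the two-stage scheme of \cite{GLS}. Passing through intermediate configurations, as in Proposition \ref{compose}, is the idea of path coupling \cite{BD}. Theorem \ref{selection} combines time discretisation, also used in \cite{BF}, with Krylov's selection method \cite{Kry}, \cite[Chapter 12]{SV}.

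The rest of this section fixes the setting. The theorems are stated in Section \ref{sec:main}. The flow problems are solved in Section \ref{sec:flow} and the couplings are constructed in Section \ref{sec:coup}. Section \ref{sec:ex} contains the examples, including the proof of Theorem \ref{neg}.

\subsection{Notation and preliminaries}

Let $\cS$ be the vertex set of a countable graph of bounded degree, such as $\ZZ^d$. We write $V(x,\rho)$, or $V(F,\rho)$, for the set of sites within distance $\rho$ of a site $x$, or of a set $F$. Let $W$ be a countable partially ordered set with the discrete topology, and let $\Omega=W^\cS$. A function on $\Omega$ is \emph{local} if it is bounded and depends on finitely many sites.

A \emph{change} $a$ consists of a finite nonempty set $\Delta_a\subseteq\cS$, its support, and a value in $W$ for each site of $\Delta_a$. The configuration $\zeta_a$ is obtained by writing these values over those of $\zeta$. Fix an integer $r\ge1$ and let $C$ be the set of changes whose support has diameter at most $r$. Put
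\[
C^x=\{a\in C:x\in\Delta_a\},\qquad C[x]=\{a\in C:\Delta_a\subseteq V(x,r)\},
\]
so that $C^x\subseteq C[x]$. We consider generators of the form
\begin{equation}\label{gen}
\cL h(\zeta)=\sum_{a\in C}c_a(\zeta)\big(h(\zeta_a)-h(\zeta)\big).
\end{equation}
By convention $c_a(\zeta)=0$ unless $\zeta_a(x)\ne\zeta(x)$ for every $x\in\Delta_a$, so each transition corresponds to exactly one change. We say that $a$ \emph{raises} $x$ in $\zeta$ if $\zeta_a(x)\not\le\zeta(x)$, and that it \emph{lowers} $x$ if $\zeta_a(x)\not\ge\zeta(x)$.

\subsection{Existence of the processes}

By an IPS we mean a process with generator \eqref{gen} whose rates satisfy, for some $M<\infty$ and all $x\in\cS$:
\begin{itemize}
\item[(A1)] if $a\in C^x$, then $c_a(\zeta)$ depends only on the values of $\zeta$ in $V(x,r)$;
\item[(A2)] $\sum_{a\in C^x}c_a(\zeta)\le M$ for all $\zeta$.
\end{itemize}
The process is given by the usual graphical construction; see \cite{Pen}. Assign each change to one site of its support, and give each site a Poisson clock of rate $M$ with independent uniform marks. When the clock of $x$ rings, the mark is used to perform each change $a$ assigned to $x$ with probability $c_a(\zeta)/M$. We denote the law of the process started at $\zeta$ by $P_\zeta$, and its semigroup by $\cT$.

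Fix $o\in W$. For finite $\Lambda\subseteq\cS$, let $\pi_\Lambda\zeta$ equal $\zeta$ on $\Lambda$ and $o$ elsewhere. Let $(\zeta_t^\Lambda)$ be the chain on the countable set $\pi_\Lambda\Omega$ that starts at $\pi_\Lambda\zeta$ and jumps from a state $\omega$ to $\pi_\Lambda\omega_a$ at rate $c_a(\omega)$. We need the following standard facts.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] The process has c\`adl\`ag paths and no fixed jump times, and $\zeta\mapsto P_\zeta$ is weakly continuous for the Skorokhod topology. For local $h$, the process $h(\zeta_t)-\int_0^t\cL h(\zeta_s)\,ds$ is a martingale, and $(\cT(t)h-h)/t\to\cL h$ as $t\to0$.
\item[(ii)] $\zeta^\Lambda_t\to\zeta_t$ in law as $\Lambda\uparrow\cS$.
\item[(iii)] An adapted c\`adl\`ag process with the martingale property in (i), relative to some filtration, is Markov with semigroup $\cT$ relative to that filtration.
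\end{enumerate}
\end{lem}

\begin{proof}
Let $N=\sup_x|V(x,2r)|$, let $F$ be finite and fix $t$. Consider sequences of $n$ rings at decreasing times in $[0,t]$, the first within distance $r$ of $F$ and each of the others within distance $2r$ of the previous one. Their expected number is at most $\varepsilon_n=|F|(NMt)^n/n!$. If there is no such sequence, the evolution in $F$ up to time $t$ is determined by finitely many rings and by the values in $V(F,2rn)$. It then agrees with that of $(\zeta^\Lambda_s)$, built from the same clocks, whenever $\Lambda\supseteq V(F,2rn)$. Together with the compensation formula for the clocks, this gives (i) and (ii).

For (iii), let $h$ depend only on $F$, take $\Lambda=V(F,2rn+r)$ and put $u_s(\zeta)=E\,h(\zeta^\Lambda_s)$. Then $u_s$ is local and $\partial_su_s=(\cL u_s)\circ\pi_\Lambda$. If $c_a(\zeta)\ne c_a(\pi_\Lambda\zeta)$, then $\Delta_a$ misses $V(F,2rn)$ by (A1), so $|u_s(\zeta_a)-u_s(\zeta)|\le2\|h\|_\infty\varepsilon_n$ for $s\le t$. Hence
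\[
\|\cL u_s-\partial_su_s\|_\infty\le4M|\Lambda|\,\|h\|_\infty\varepsilon_n .
\]
This tends to $0$ because $|\Lambda|\le|F|N^{n+1}$. Apply the martingale property to $u_{t-s}(\zeta_{t_0+s})$, $0\le s\le t$, and let $n\to\infty$. It follows that the conditional expectation of $h(\zeta_{t_0+t})$ at time $t_0$ is $\cT(t)h(\zeta_{t_0})$.
\end{proof}

\subsection{Stochastic ordering}

Order $\Omega$ coordinatewise. The set $K=\{(\eta,\xi):\eta\le\xi\}$ is closed. For probability measures, $\mu\le\nu$ means that $\int h\,d\mu\le\int h\,d\nu$ for all bounded increasing Borel $h$. By Strassen's theorem \cite[Theorem 1]{KKO}, this holds if and only if $\mu$ and $\nu$ have a coupling carried by $K$.

For processes with semigroups $\cT_1,\cT_2$, we write $(\eta_t)\le_{st}(\xi_t)$ if $\mu\le\nu$ implies $\mu\cT_1(t)\le\nu\cT_2(t)$ for all $t$. By Strassen's theorem it suffices to check this for point masses. A process is \emph{attractive} if $(\eta_t)\le_{st}(\eta_t)$.

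An \emph{OMC} is a time-homogeneous Markov process on $K$, with c\`adl\`ag paths and a Borel transition function, whose $i$th component is Markov with semigroup $\cT_i$ relative to the filtration of the pair. It is \emph{local} if it is an IPS with site values in $\{(v,w)\in W^2:v\le w\}$, that is, if it satisfies (A1) and (A2) for some $r$ and $M$.

\section{Main result}\label{sec:main}

Let $(\eta_t)$ and $(\xi_t)$ be IPS with rates $c^1,c^2$ and generators $\cL_1,\cL_2$. Given $\eta\le\xi$, let
\[
A=\{a\in C:c^1_a(\eta)>0\},\qquad B=\{b\in C:c^2_b(\xi)>0\}.
\]
The changes that break the order at $x$ when performed alone form the sets
\[
R_1^x=\{a\in A:\eta_a(x)\not\le\xi(x)\},\qquad R_2^x=\{b\in B:\eta(x)\not\le\xi_b(x)\}.
\]
Put $R_i=\bigcup_xR_i^x$. For $D_1\subseteq R_1$ and $D_2\subseteq R_2$, define
\[
D_1^\uparrow=\{b\in B:\eta_a\le\xi_b\text{ for some }a\in D_1\},\qquad
D_2^\downarrow=\{a\in A:\eta_a\le\xi_b\text{ for some }b\in D_2\}.
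\]
The following observation is immediate from transitivity and is used repeatedly:
\begin{equation}\label{obs}
\begin{split}
a\in R_1^x,\ \eta_a\le\xi_b&\ \Longrightarrow\ x\in\Delta_a\cap\Delta_b\text{ and $b$ raises $x$ in $\xi$},\\
b\in R_2^x,\ \eta_a\le\xi_b&\ \Longrightarrow\ x\in\Delta_a\cap\Delta_b\text{ and $a$ lowers $x$ in $\eta$}.
\end{split}
\end{equation}
Our conditions on the rates are
\begin{align}
\sum_{a\in D_1}c_a^1(\eta)&\le\sum_{b\in D_1^\uparrow}c_b^2(\xi)\quad\text{for all finite }D_1\subseteq R_1,\label{c1}\\
\sum_{b\in D_2}c_b^2(\xi)&\le\sum_{a\in D_2^\downarrow}c_a^1(\eta)\quad\text{for all finite }D_2\subseteq R_2.\label{c2}
\end{align}
They extend to infinite sets by monotone convergence. The conditions of \cite{GLS} are those in which $D_i$ lies in a single $R_i^x$. We call these the \emph{one-site conditions}.

\begin{theorem}\label{main}
For any two IPS on $\Omega$, the following are equivalent:
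\begin{enumerate}
\item[(a)] $(\eta_t)\le_{st}(\xi_t)$.
\item[(b)] Conditions \eqref{c1} and \eqref{c2} hold for all $\eta\le\xi$.
\item[(c)] There is an OMC of $(\eta_t)$ and $(\xi_t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a). Propositions \ref{feas} and \ref{gencoup}(i) show that (b) implies (a). Theorem \ref{selection}, whose hypotheses follow from Lemma \ref{basic}(i) and Strassen's theorem, shows that (a) implies (c). Here we prove that (a) implies (b).

Let $D_1\subseteq R_1$ be finite and let $F=V(\bigcup_{a\in D_1}\Delta_a,r)$. Put $h(\zeta)=1$ if $\eta_a\le\zeta$ on $F$ for some $a\in D_1$, and $h(\zeta)=0$ otherwise. This function is local and increasing, and $h(\eta)=h(\xi)=0$. So (a) and Lemma \ref{basic}(i) give
\[
\sum_{a\in D_1}c^1_a(\eta)\le\cL_1h(\eta)\le\cL_2h(\xi)=\sum_{b\in B}c_b^2(\xi)h(\xi_b).
\]
Suppose that $\eta_a\le\xi_b$ on $F$, with $a\in D_1$. As in \eqref{obs}, $\Delta_b$ meets $\Delta_a$. Hence $\Delta_b\subseteq F$, and $\eta_a\le\xi_b$ everywhere. The last sum is therefore the right-hand side of \eqref{c1}. Reversing the order and exchanging the processes gives \eqref{c2}.
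\end{proof}

When a process is compared with itself, much more is true.

\begin{theorem}\label{attr}
For any IPS, the following are equivalent, with $c^1=c^2=c$:
\begin{enumerate}
\item[(a)] The process is attractive.
\item[(b)] Whenever $\eta\le\xi$ differ at exactly one site $z$, conditions \eqref{c1} and \eqref{c2} hold with $A$ and $B$ replaced throughout by $A\cap C[z]$ and $B\cap C[z]$.
\item[(c)] There is a local OMC of two copies of the process.
\end{enumerate}
If $\cS=\ZZ^d$ and the rates are translation invariant, the local OMC can be chosen translation invariant.
\end{theorem}

Condition (b) involves only the values in $V(z,2r)$. For finite $W$ and translation-invariant rates it is a finite list of inequalities. The theorem follows from Propositions \ref{cancel}, \ref{compose} and \ref{gencoup}(ii).

\begin{theorem}\label{onesite}
Suppose that every transition of $(\eta_t)$ lowers at most one site and that every transition of $(\xi_t)$ raises at most one site. The following are equivalent:
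\begin{enumerate}
\item[(a)] $(\eta_t)\le_{st}(\xi_t)$.
\item[(b)] The one-site conditions hold for all $\eta\le\xi$.
\item[(c)] There is a local OMC of $(\eta_t)$ and $(\xi_t)$.
\end{enumerate}
\end{theorem}

This follows from Theorem \ref{main} and Propositions \ref{twostage} and \ref{gencoup}(ii). Theorem 2.1 of \cite{GLS} is the case in which $W$ consists of nonnegative integers and both processes obey both restrictions. The next result shows that ``at most one'' cannot be replaced by ``at most two''.

\begin{theorem}\label{neg}
Consider pairs of translation-invariant IPS on $\{0,\dots,q\}^{\ZZ^d}$ with all rates in $\{0,1\}$, where the sites of $(\eta_t)$ jump independently to $q$, and each transition of $(\xi_t)$ sends one or two sites to $q$.
\begin{enumerate}
\item[(i)] For $d=q=1$ there is such a pair with $(\eta_t)\le_{st}(\xi_t)$ and no local OMC.
\item[(ii)] For $d=r=2$ there is no algorithm which, given $q$ and the rates of such a pair, decides whether $(\eta_t)\le_{st}(\xi_t)$.
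\end{enumerate}
\end{theorem}

\section{Network flow}\label{sec:flow}

A \emph{network} consists of two disjoint countable sets of nodes $A$ and $B$, a finite weight $w\ge0$ on each node, a set of arcs in $A\times B$, and distinguished subsets $R_1\subseteq A$ and $R_2\subseteq B$. We write $\partial D$ for the set of neighbours of a set $D$ of nodes, and we assume that $w(\partial\{v\})<\infty$ for each distinguished node $v$. Functions evaluated on sets denote sums.

A \emph{flow} is a function $f\ge0$ on $A\times B$, vanishing off the arcs, such that $f(a,B)\le w(a)$ and $f(A,b)\le w(b)$ for all $a,b$. It \emph{saturates} a node if equality holds there. A \emph{solution} is a flow that saturates every distinguished node. The next lemma is a weighted form of the theorems of Hall and of Mendelsohn and Dulmage.

\begin{lem}\label{hall}
A network has a solution if and only if $w(D)\le w(\partial D)$ for every finite $D$ contained in $R_1$ or in $R_2$.
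\end{lem}

\begin{proof}
Necessity is clear. Suppose first that the network is finite. We use Hoffman's theorem \cite[Chapter II]{FF}: a finite directed graph with bounds $0\le l\le u\le\infty$ on its arcs has a circulation within these bounds if and only if $l(\overline X,X)\le u(X,\overline X)$ for every set $X$ of nodes, with complement $\overline X$.

Give the original arcs the bounds $0$ and $\infty$. Add a node $O$ and arcs $(O,a)$ and $(b,O)$ for all $a\in A$, $b\in B$. The upper bound of a new arc is the weight of its end other than $O$. Its lower bound is the same if that end is distinguished, and $0$ otherwise. Only sets $X$ that no original arc leaves need to be checked. If $O\notin X$, then
\[
l(\overline X,X)=w(R_1\cap X)\le w(\partial(R_1\cap X))\le w(B\cap X)=u(X,\overline X).
\]
If $O\in X$, then similarly $l(\overline X,X)=w(R_2\setminus X)\le w(A\setminus X)=u(X,\overline X)$. The resulting circulation restricts to a solution.

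In general, the flows form a compact set for pointwise convergence. Those saturating a given distinguished node form a closed subset, by dominated convergence. So we may assume that $R_1$ and $R_2$ are finite. Discard the arcs with no distinguished end, and the undistinguished nodes left isolated. Then merge undistinguished nodes that have the same neighbours, adding their weights. This gives a finite network satisfying the hypothesis. Its solution can be shared among merged nodes in proportion to their weights.
\end{proof}

\subsection{The flow problem $P(\eta,\xi)$}

\begin{defn}
For $\eta\le\xi$, the network $P(\eta,\xi)$ has the sets $A,B,R_1,R_2$ of Section \ref{sec:main}, with $A$ and $B$ regarded as disjoint. Its weights are $c_a^1(\eta)$ and $c_b^2(\xi)$. Its arcs are the pairs $(a,b)$ with $\eta_a\le\xi_b$ and $\Delta_a\cap\Delta_b\ne\emptyset$.

A family $(f_{\eta,\xi})_{\eta\le\xi}$ of solutions is \emph{local} if, for some $\rho$ and all $a,b$, the number $f_{\eta,\xi}(a,b)$ depends only on the values of $(\eta,\xi)$ in $V(\Delta_a,\rho)$.
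\end{defn}

\begin{prop}\label{feas}
$P(\eta,\xi)$ has a solution if and only if \eqref{c1} and \eqref{c2} hold.
\end{prop}

\begin{proof}
The neighbours of a node have finite total weight, by (A2). By \eqref{obs}, $\partial D_1=D_1^\uparrow$ and $\partial D_2=D_2^\downarrow$. Now apply Lemma \ref{hall}.
\end{proof}

\subsection{The flow problem $P^z$}

In this subsection $c^1=c^2=c$. Let $P^z(\eta,\xi)$ be the restriction of $P(\eta,\xi)$ to the nodes in $C[z]$. It is determined by the values of $(\eta,\xi)$ in $V(z,2r)$. By Lemma \ref{hall}, condition (b) of Theorem \ref{attr} says that it has a solution whenever $\eta$ and $\xi$ differ exactly at $z$.

If $a\notin C[z]$, then some $x\in\Delta_a$ has $z\notin V(x,r)$. Hence, by (A1),
\begin{equation}\label{far}
a\notin C[z]\ \Longrightarrow\ z\notin\Delta_a\text{ and $c_a$ does not depend on the value at $z$.}
\end{equation}

\begin{prop}\label{cancel}
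An attractive IPS satisfies condition (b) of Theorem \ref{attr}.
\end{prop}

\begin{proof}
Let $\eta\le\xi$ differ exactly at $z$, let $D\subseteq R_1\cap C[z]$ be finite, and put $D'=D^\uparrow\setminus C[z]$. We claim that
\begin{equation}\label{claim}
D'\subseteq R_1\qquad\text{and}\qquad(D\cup D')^\uparrow=D^\uparrow.
\end{equation}
Take $b\in D'$, and $a\in D$ with $\eta_a\le\xi_b$. By \eqref{far}, $c_b(\eta)=c_b(\xi)>0$ and $z\notin\Delta_b$. Also $\eta_b=\xi_b$ off $z$. Choose $x$ with $a\in R_1^x$. By \eqref{obs}, $x\in\Delta_b$, so $x\ne z$, and $\eta_b(x)=\xi_b(x)\not\le\xi(x)$. Thus $b\in R_1$.

Now let $e\in B$ satisfy $\eta_b\le\xi_e$. Then $\eta_a\le\xi_b\le\xi_e$ off $z$. Pick $y\in\Delta_b\setminus V(z,r)$. If $e$ belonged to $C[z]$, neither $a$ nor $e$ would modify $y$, and we would have
\[
\xi(y)=\eta_a(y)\le\xi_b(y)\le\xi_e(y)=\xi(y).
\]
This is impossible, since $b$ does modify $y$. So $e\notin C[z]$, and $\xi_e(z)=\xi(z)=\xi_b(z)\ge\eta_a(z)$. Hence $\eta_a\le\xi_e$, that is, $e\in D^\uparrow$. This proves \eqref{claim}.

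By Theorem \ref{main} we may apply \eqref{c1} to $D\cup D'$, which gives
\[
\sum_{a\in D}c_a(\eta)+\sum_{b\in D'}c_b(\eta)\le\sum_{b\in D^\uparrow\cap C[z]}c_b(\xi)+\sum_{b\in D'}c_b(\xi).
\]
The sums over $D'$ are equal by \eqref{far}. They are finite, because the support of every $b\in D'$ meets $V(z,r)$. Cancelling them gives the restricted form of \eqref{c1}. That of \eqref{c2} follows by reversing the order.
\end{proof}

\begin{prop}\label{compose}
Under condition (b) of Theorem \ref{attr}, the problems $P(\eta,\xi)$ have a local family of solutions. It can be chosen translation invariant if $\cS=\ZZ^d$ and the rates are translation invariant.
\end{prop}

\begin{proof}
For each $z$, and each ordered pair of configurations on $V(z,2r)$ differing exactly at $z$, fix a solution of $P^z$.

Suppose first that the sites where $\eta$ and $\xi$ differ form a set $I$ with mutual distances greater than $2r$. The sets $C[z]$, $z\in I$, are disjoint, and $z$ is the only point of $I$ in $V(z,2r)$. Use the fixed solution of $P^z$ on each $C[z]$. Every other change $a$ has $c_a(\eta)=c_a(\xi)$ and $\eta_a\le\xi_a$, by \eqref{far}, and we put $f(a,a)=c_a(\eta)$. This solves $P(\eta,\xi)$, and each value $f(a,b)$ is determined within a bounded distance of $\Delta_a$.

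Next we show that solutions can be composed. Let $\eta\le\zeta\le\xi$, let $f$ solve $P(\eta,\zeta)$ and let $g$ solve $P(\zeta,\xi)$. Define
\[
(f*g)(a,b)=\sum_{e:\,c_e(\zeta)>0}\frac{f(a,e)\,g(e,b)}{c_e(\zeta)}.
\]
If this is positive, then $\eta_a\le\zeta_e\le\xi_b$ for some $e$. Summing over $b$ gives at most $\sum_ef(a,e)\le c_a(\eta)$.

Suppose that $\eta_a\not\le\xi$. Then $\eta_a\not\le\zeta$, so $f$ saturates $a$. Every $e$ with $f(a,e)>0$ satisfies $\eta_a\le\zeta_e$, hence $\zeta_e\not\le\xi$, so $g$ saturates $e$. Therefore $\sum_b(f*g)(a,b)=c_a(\eta)$. The sums over $a$ are treated symmetrically. Finally, reset $f*g$ to $0$ on pairs with disjoint supports. By \eqref{obs} this affects no distinguished node, and we obtain a solution of $P(\eta,\xi)$. Only changes $e$ with $\Delta_e\cap\Delta_a\ne\emptyset$ contribute to $(f*g)(a,b)$, so composition increases the range of dependence by a bounded amount.

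Since the degrees are bounded, we can colour $\cS$ with finitely many colours $1,\dots,m$ so that distinct sites of the same colour are more than $2r$ apart. Given any $\eta\le\xi$, let $\zeta^j$ equal $\xi$ on the colours $1,\dots,j$ and $\eta$ on the others. Then $\eta=\zeta^0\le\dots\le\zeta^m=\xi$, and the first step applies to each consecutive pair. Composing these $m$ solutions in order gives a local family.

In the translation-invariant case, fix the solutions of $P^0$ and translate them, and colour $\ZZ^d$ by residues modulo $2r+1$. The solutions of a network form a convex set, so we may average the resulting family over the $(2r+1)^d$ translates of the colouring.
\end{proof}

\subsection{The flow problems $P^\kappa$}

\begin{prop}\label{twostage}
Under the hypothesis of Theorem \ref{onesite}, the one-site conditions imply that the problems $P(\eta,\xi)$ have a local family of solutions.
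\end{prop}

\begin{proof}
Let $\lo(a)$ be the site lowered by $a\in A$, and $\up(b)$ the site raised by $b\in B$. If there is no such site, use a dummy symbol. Each $a\in R_1^x$ has a neighbour, by \eqref{c1} with $D_1=\{a\}$, and all its neighbours $b$ have $\up(b)=x$, by \eqref{obs}. So the sets $R_1^x$ are pairwise disjoint, and so are the sets $\partial R_1^x$.

For each $x$, Lemma \ref{hall} provides a flow from $R_1^x$ to $\partial R_1^x$ that saturates $R_1^x$. The sum $g_1$ of these flows is a flow in $P(\eta,\xi)$ saturating $R_1$. In the same way we obtain a flow $g_2$ saturating $R_2$.

Give $a\in R_1^x$ the label $(x,\lo(a))$, and give $b\in R_2^y$ the label $(\up(b),y)$. If these two nodes are adjacent, both labels equal $(x,y)$, by \eqref{obs}. Let $R_1^\kappa,R_2^\kappa$ be the sets of nodes with label $\kappa$, and define a network $P^\kappa$ as follows.
\begin{itemize}
\item Its distinguished nodes are those of $R_1^\kappa$ and $R_2^\kappa$, with their original weights.
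\item Its other nodes are the $a\in A\setminus R_1$, with weight $g_2(a,R_2^\kappa)$, and the $b\in B\setminus R_2$, with weight $g_1(R_1^\kappa,b)$.
\item Its arcs are those of $P(\eta,\xi)$ with an end in $R_1^\kappa\cup R_2^\kappa$.
\end{itemize}
The restriction of $g_1$ to the arcs with an end in $R_1^\kappa$ is a flow in $P^\kappa$ saturating $R_1^\kappa$. Likewise, $g_2$ gives a flow saturating $R_2^\kappa$. So the inequalities of Lemma \ref{hall} hold on both sides, and $P^\kappa$ has a solution $f^\kappa$.

Let $f=\sum_\kappa f^\kappa$. Each distinguished node belongs to exactly one $P^\kappa$ and is saturated there. A node $b\in B\setminus R_2$ receives at most $\sum_\kappa g_1(R_1^\kappa,b)\le c_b^2(\xi)$, and similarly for $a\in A\setminus R_1$. Hence $f$ solves $P(\eta,\xi)$.

Apart from isolated nodes, each problem solved above is determined by the values of $(\eta,\xi)$ within a bounded distance of a site in its index $x$ or $\kappa$. Choosing its solution as a function of these values makes the family local.
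\end{proof}

\section{Construction of the coupling}\label{sec:coup}

\subsection{The coupled generator}

\begin{defn}
Given a solution $f=f_{\eta,\xi}$ of $P(\eta,\xi)$ for every $\eta\le\xi$, let
\begin{align*}
\cL_cg(\eta,\xi)={}&\sum_{a\in A,\,b\in B}f(a,b)\big(g(\eta_a,\xi_b)-g(\eta,\xi)\big)\\
&+\sum_{a\in A\setminus R_1}\big(c^1_a(\eta)-f(a,B)\big)\big(g(\eta_a,\xi)-g(\eta,\xi)\big)\\
&+\sum_{b\in B\setminus R_2}\big(c^2_b(\xi)-f(A,b)\big)\big(g(\eta,\xi_b)-g(\eta,\xi)\big).
\end{align*}
\end{defn}

\begin{prop}\label{gencoup}
\begin{enumerate}
\item[(i)] If every $P(\eta,\xi)$ has a solution, then $(\eta_t)\le_{st}(\xi_t)$.
\item[(ii)] If the family of solutions is local, then $\cL_c$ generates a local OMC.
\end{enumerate}
\end{prop}

\begin{proof}
The rates in $\cL_c$ are nonnegative and every transition stays in $K$. Since $f$ saturates $R_1$ and $R_2$, the first component performs each $a$ at total rate $c_a^1(\eta)$, and the second performs each $b$ at total rate $c_b^2(\xi)$. In particular, a given site is modified at rate at most $2M$.

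(i) Fix a finite $\Lambda$. On the countable set of ordered pairs in $\pi_\Lambda\Omega$, consider the chain that makes the transitions of $\cL_c$, each followed by $\pi_\Lambda$ in both components. Its jump rate is at most $2M|\Lambda|$, and it stays in $K$ because $\pi_\Lambda$ is increasing. Started at $(\pi_\Lambda\eta,\pi_\Lambda\xi)$, its components are the chains $(\eta_t^\Lambda)$ and $(\xi_t^\Lambda)$. By Lemma \ref{basic}(ii), its laws at time $t$ are tight along a sequence $\Lambda\uparrow\cS$. Any limit point is a coupling of $\delta_\eta\cT_1(t)$ and $\delta_\xi\cT_2(t)$ carried by the closed set $K$.

(ii) The transitions of $\cL_c$ have supports of diameter at most $2r$, and their rates have bounded range. So $\cL_c$ generates an IPS on $K$. On local functions of the $i$th component it acts as $\cL_i$. By Lemma \ref{basic}(i) and (iii), that component is Markov with semigroup $\cT_i$ relative to the filtration of the pair.
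\end{proof}

\subsection{Selection of a Markovian coupling}

Without locality, we do not know that $\cL_c$ determines a process. We select a coupling by a general argument instead.

\begin{theorem}\label{selection}
For $i=1,2$, let $(P^i_y)_{y\in E_i}$ be the laws of a time-homogeneous c\`adl\`ag Markov process on a Polish space $E_i$, with semigroup $\cT_i$. Assume that there are no fixed jump times and that $y\mapsto P_y^i$ is weakly continuous for the Skorokhod topology. Let $K\subseteq E_1\times E_2$ be closed. Suppose that, for all $z=(z_1,z_2)\in K$ and $t>0$, the laws $\delta_{z_1}\cT_1(t)$ and $\delta_{z_2}\cT_2(t)$ have a coupling carried by $K$.

Then there is a time-homogeneous c\`adl\`ag Markov process on $K$, with a Borel transition function, whose $i$th component is Markov with semigroup $\cT_i$ relative to the filtration of the pair.
\end{theorem}

We use three facts from \cite[Section 12.1]{SV}. They concern a map $z\mapsto\cC(z)$ from a metric space to the nonempty compact subsets of a separable metric space, equipped with the Hausdorff distance.
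\begin{itemize}
\item[(M1)] The map is Borel if, whenever $z_n\to z$ and $Q_n\in\cC(z_n)$, the sequence $(Q_n)$ has a limit point in $\cC(z)$.
\item[(M2)] If the map is Borel and $J$ is continuous, then the maximum of $J$ on $\cC(z)$ and the set of maximisers are Borel functions of $z$.
\item[(M3)] If the map is Borel, it has a Borel selection $z\mapsto\Sigma_z\in\cC(z)$.
\end{itemize}

\begin{proof}
Let $\DD$ be the product of the two Skorokhod spaces, with canonical process $Z=(Z^1,Z^2)$ and natural filtration $(\cF_s)$. Let $\Pi(z)$ be the set of laws on $\DD$ with marginals $P^1_{z_1}$ and $P^2_{z_2}$. By Prokhorov's theorem, if $z_n\to z$ and $Q_n\in\Pi(z_n)$, then a subsequence converges to some $Q\in\Pi(z)$. As there are no fixed jump times, all finite-dimensional distributions converge along it. For the same reason, $\cT_i(t)$ preserves $C_b(E_i)$.

For $z\in K$, let $\cC_0(z)$ be the set of laws $Q$ on $\DD$ under which $Z_0=z$, the path stays in $K$, and
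\begin{equation}\label{coad}
E_Q\big[h(Z^i_{s+t})\mid\cF_s\big]=\cT_i(t)h(Z_s^i)\qquad\text{for all }s,t\ge0,\ h\in C_b(E_i),\ i=1,2.
\end{equation}
Then $\cC_0(z)\subseteq\Pi(z)$. Identity \eqref{coad} can be tested against bounded continuous functions of finitely many $Z_u$, $u\le s$, so it passes to the limits just described. So does the condition $Z_t\in K$, as $K$ is closed. Hence $\cC_0(z)$ is compact, and it satisfies the hypothesis of (M1) once we know that it is nonempty.

By right-continuity of the paths and continuity of $\cT_i(t)h$, it suffices to check \eqref{coad} for dyadic $s$ and $t$. Thus \eqref{coad} is equivalent to countably many identities between expectations.

\emph{Step 1: $\cC_0(z)$ is nonempty.} Let $\delta=2^{-n}$ and $\Pi^\delta(z)=\{Q\in\Pi(z):Q(Z_\delta\in K)=1\}$. This set is nonempty: couple the values at time $\delta$ in $K$, and sample each path from its conditional law given its value at that time. It is compact, and by (M1) and (M3) it has a Borel selection $\Sigma$.

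Starting from $z$, follow $\Sigma_{Z_{k\delta}}$ during $[k\delta,(k+1)\delta]$, for $k=0,1,\dots$ By the Markov property of the marginals, the resulting law $Q_n$ belongs to $\Pi(z)$. It satisfies $Z_s\in K$ and \eqref{coad} whenever $s$ is a multiple of $\delta$. A limit point of $(Q_n)$ has both properties for all dyadic $s$, and hence belongs to $\cC_0(z)$.

\emph{Step 2: stability.} For a law $Q$ and a time $s$, let $Q^\omega$ be a regular conditional law of $(Z_{s+t})_{t\ge0}$ given $\cF_s$. Let $Q\otimes_s\Sigma$ be the law that follows $Q$ up to time $s$ and then $\Sigma_{Z_s}$. Call a Borel map $\cC$, with nonempty compact values $\cC(z)\subseteq\cC_0(z)$, \emph{stable} if, for all $z\in K$, $Q\in\cC(z)$ and $s\ge0$:
\begin{itemize}
\item[(S1)] $Q^\omega\in\cC(Z_s(\omega))$ for $Q$-almost every $\omega$;
\item[(S2)] $Q\otimes_s\Sigma\in\cC(z)$ for every Borel selection $\Sigma$ of $\cC$.
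\end{itemize}
The map $\cC_0$ is stable. For (S1), each of the countably many identities holds for almost every $Q^\omega$, by \eqref{coad} for $Q$ at later times. For (S2), identity \eqref{coad} is inherited over time intervals on either side of $s$. For an interval containing $s$, condition first on $\cF_s$ and use the semigroup property.

\emph{Step 3: maximisation preserves stability.} Let $\cC$ be stable, let $\lambda>0$ and $g\in C_b(E_1\times E_2)$, and put
\[
J(Q)=E_Q\int_0^\infty e^{-\lambda t}g(Z_t)\,dt.
\]
This functional is continuous, since convergence in $\DD$ implies convergence at all but countably many times. Let $v(z)$ be its maximum on $\cC(z)$, and $\cC'(z)$ the set of maximisers. Both are Borel, by (M2).

Take $Q\in\cC'(z)$ and a Borel selection $\Sigma$ of $\cC'$. By (S2) for $\cC$,
\[
0\ge J(Q\otimes_s\Sigma)-J(Q)=e^{-\lambda s}E_Q\big[v(Z_s)-J(Q^\omega)\big].
\]
By (S1) for $\cC$, the integrand is nonnegative almost surely. It therefore vanishes almost surely, and $J(Q\otimes_s\Sigma)=v(z)$. These are (S1) and (S2) for $\cC'$.

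\emph{Step 4: conclusion.} Enumerate the pairs $(\lambda,g)$ with $\lambda>0$ rational and $g$ in a countable measure-determining subset of $C_b(E_1\times E_2)$. Applying Step 3 to them in turn gives stable maps $\cC_0\supseteq\cC_1\supseteq\cdots$. The intersection $\cC_\infty(z)=\bigcap_k\cC_k(z)$ is nonempty and compact. It is the Hausdorff limit of the $\cC_k(z)$, so it is Borel in $z$, and it satisfies (S1).

All laws in $\cC_\infty(z)$ give the same value to each of the functionals $J$. By uniqueness of Laplace transforms and right-continuity, they give $Z_t$ the same distribution $p_t(z,\cdot)$, for every $t$. Let $(Q_z)$ be a Borel selection of $\cC_\infty$. By (S1),
\[
Q_z(Z_{s+t}\in\cdot\mid\cF_s)=p_t(Z_s,\cdot)\quad\text{almost surely}.
\]
So $(Q_z)$ is a Markov family with Borel transition function $p_t$, and it satisfies \eqref{coad}.
\end{proof}

\begin{rem}
The regularity assumptions of Theorem \ref{selection} hold for conservative Feller processes on locally compact separable metric spaces; see \cite[Theorem 4.2.5]{EK} for the continuity of the laws. The theorem gives only a Borel transition function and asserts no regularity of the coupled generator. This should be kept in mind when comparing it with the negative result of \cite{WX} for diffusions, quoted in \cite{GLS}. We do not know whether the OMC in Theorem \ref{main} can always be given a Feller semigroup.
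\end{rem}

\begin{rem}
For finite $W$, Theorem \ref{main} also covers long-range systems. Allow all finite supports and replace (A1) and (A2) by the following assumptions: the rates are continuous, $\sum_{a\in C^x}\sup_\zeta c_a(\zeta)<\infty$ for each $x$, and the closure of $\cL$ on local functions generates a Feller semigroup. Only two points of the proof change. In the implication from (a) to (b), let $F\uparrow\cS$ and use dominated convergence. Lemma \ref{basic}(ii) now follows from the Trotter--Kurtz theorem \cite[Theorem 1.6.5]{EK}, because $(\cL h)\circ\pi_\Lambda\to\cL h$ uniformly for local $h$.
\end{rem}

\section{Examples}\label{sec:ex}

In this section no transition lowers a site, so $R_2=\emptyset$ and only \eqref{c1} has to be checked. The upper process may raise two sites at once, which places the examples outside the scope of \cite{GLS}.

\subsection{Filling of edges on a regular graph}

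Let $\cS$ be a $k$-regular graph and $W=\{0,1\}$. In $(\eta_t)$, empty sites become occupied independently at rate $\lambda$. In $(\xi_t)$, each edge makes both its endpoints occupied at rate $1$.

The set $R_1$ consists of the births at the sites that are empty in $\xi$. For a finite set $D$ of such sites, the right-hand side of \eqref{c1} is the number of edges meeting $D$. This number is $(k|D|+e(D))/2$, where $e(D)$ counts the edges leaving $D$. By Theorem \ref{main},
\[
(\eta_t)\le_{st}(\xi_t)\iff\lambda\le\frac{k+\iota}2,\qquad\text{where }\iota=\inf_{0<|D|<\infty}\frac{e(D)}{|D|}.
\]
The threshold is $d$ on $\ZZ^d$ and $k-1$ on the $k$-regular tree. The one-site conditions only require $\lambda\le k$, so they are not sufficient in general.

\subsection{Processes driven by a graph}

Let $W=\{0,\dots,q\}$. In $(\eta_t)$, each site with value below $q$ jumps to $q$ at rate $1$, independently of the others. To each $\xi$ we associate, by a finite-range rule, a graph $G(\xi)$ on $U(\xi)=\{x:\xi(x)<q\}$, with loops allowed. In $(\xi_t)$, each edge of the current graph sends its endpoints to $q$ at rate $1$. A graph with a loop does not count as a tree.

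\begin{lem}\label{tree}
$(\eta_t)\le_{st}(\xi_t)$ if and only if no $G(\xi)$ has a finite component that is a tree.
\end{lem}

\begin{proof}
For $\eta\le\xi$, the set $R_1$ consists of the jumps at the sites of $U(\xi)$. The jump at $x$ is adjacent to the edges containing $x$. So \eqref{c1} says that every finite set $D$ of vertices meets at least $|D|$ edges.

A finite tree component violates this. For the converse, split $D$ into the components of the subgraph it induces. Different pieces meet disjoint sets of edges. A piece with $n$ vertices has a spanning tree with $n-1$ edges, and it meets a further edge unless it is a tree component of $G(\xi)$. The lemma now follows from Theorem \ref{main}.
\end{proof}

\subsection{Comparable processes with no local coupling}

\begin{proof}[Proof of Theorem \ref{neg}(i)]
Take $\cS=\ZZ$ and $q=1$. Let $(\xi_t)$ make the following transitions on consecutive sites, each at rate $1$:
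\[
000\to101,\qquad100\to111,\qquad01\to11.
\]
On a maximal empty interval $[l,m]$ with $l<m$, the graph $G(\xi)$ is a path with a loop at $m$. The path descends from $m$ in steps of two, crosses the edge $\{l,l+1\}$, and ascends in steps of two to $m-1$. An isolated empty site carries a loop, and all components in an infinite empty interval are infinite. By Lemma \ref{tree}, $(\eta_t)\le_{st}(\xi_t)$.

For $n\ge3$, let $\zeta^n$ be empty exactly on $[-n,n]$. Consider any order-preserving coupling started at $(\zeta^n,\zeta^n)$. Both components are finite Markov chains. Let $p_t(x,e)$ be the probability that, by time $t$, the first has made only the jump at $x$ and the second only the transition of the edge $e$. The order forces $p_t(x,e)=0$ unless $x\in e$.

In each component, a given single transition has probability $t+O(t^2)$, and two or more transitions have probability $O(t^2)$. Moreover, the first component cannot have moved unless the second has. Hence every limit point $f$ of $p_t/t$, as $t\to0$, satisfies
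\[
\sum_{e\ni x}f(x,e)=1,\qquad\sum_{x\in e}f(x,e)\le1 .
\]
These relations determine $f$. The end $n-1$ of the path has only one edge, and must use all of it. Proceeding along the path, each edge is used entirely by the endpoint that is farther from $n$ along the path. So the edge $\{0,2\}$ is used by $0$ if $n$ is even, and by $2$ if $n$ is odd. For $g(\eta,\xi)=\eta(0)\xi(2)$, which vanishes at $(\zeta^n,\zeta^n)$, we obtain
\[
\lim_{t\to0}\frac1t\,E\,g(\eta_t,\xi_t)=f(0,\{0,2\})=\begin{cases}1&\text{if $n$ is even},\\0&\text{if $n$ is odd}.\end{cases}
\]
For a local OMC, the left-hand side would be the generator applied to $g$ at $(\zeta^n,\zeta^n)$. That quantity depends on finitely many sites, so it is constant for large $n$. This is a contradiction.
\end{proof}

Since $\zeta^n$ converges to the empty configuration, the proof shows more: no OMC of this pair has a generator that maps $g$ to a continuous function.

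\subsection{Undecidability of the comparison}

Let $\Theta$ be a set of $2\times2$ blocks with entries in $\{0,\dots,q\}$. A \emph{$\Theta$-picture} is a nonempty finite rectangular array with entries below $q$ such that, once it is surrounded by a frame of $q$'s, all its $2\times2$ blocks belong to $\Theta$. No algorithm decides, given $q$ and $\Theta$, whether a $\Theta$-picture exists. This is the undecidability of the emptiness problem for tiling systems, or equivalently for local picture languages; see \cite{GR}.

\begin{proof}[Proof of Theorem \ref{neg}(ii)]
We may assume that, in each block of $\Theta$, the entries below $q$ form a nonempty rectangle, since no other block occurs in a framed array. For $\xi\in W^{\ZZ^2}$, define $G(\xi)$ on $U=U(\xi)$ as follows.
\begin{itemize}
\item Join $x\in U$ to its left neighbour if that site is in $U$. Otherwise, join $x$ to its lower neighbour if that site is in $U$.
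\item Put a loop at $x\in U$ if one of the four blocks containing $x$ is not in $\Theta$.
\end{itemize}
The rates are computable from $\Theta$ and satisfy (A1) with $r=2$. By Lemma \ref{tree}, it suffices to show that a $\Theta$-picture exists if and only if some $G(\xi)$ has a finite tree component.

If $\xi$ is a $\Theta$-picture surrounded by $q$'s, then $G(\xi)$ consists of the rows and the first column of the picture, and has no loops. It is a finite tree.

Conversely, let $T$ be a finite component without loops. Every block meeting $T$ then belongs to $\Theta$. Call a maximal horizontal interval of $U$ a \emph{run}. Each run that meets $T$ is contained in $T$, and so is finite. For such a run $H$, the assumption on $\Theta$ has two consequences:
\begin{enumerate}
\item[(1)] the sites directly above $H$ are either all in $U$ or all outside $U$, and likewise for the sites directly below;
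\item[(2)] the four sites diagonally outside the two ends of $H$ are not in $U$.
\end{enumerate}
Let $s\in T$ have the smallest sum of coordinates. Its left and lower neighbours are not in $U$, so $s$ starts a run, and by (1) there are only $q$'s directly below this run. Above any run in $T$, by (1) and (2), there are either only $q$'s or another run with the same horizontal extent. In the second case the first site of the new run is joined to the site below it, so the new run is also in $T$.

As $T$ is finite, moving upwards from $s$ produces a rectangle contained in $T$ and framed by $q$'s. Each block of the framed rectangle meets $T$, so the rectangle is a $\Theta$-picture.
\end{proof}

In particular, no bound on the size of the sets $D_1$ needed in \eqref{c1} can be computed from $q$ and the rates. By contrast, Theorem \ref{attr} decides the attractiveness of every translation-invariant IPS with finite $W$ and rational rates, in every dimension.

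\end{document}
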